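\documentclass[a4paper,UKenglish]{lipics-v2019}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newtheorem{prob}[theorem]{Problem}

\title{On the Monadic Theory of Squares and Cubes: \newline from products of two matrix powers to queue automata}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Monadic Theory of Squares and Cubes}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computability}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Monadic second-order logic, perfect powers, undecidability, queue automata, Legendre transform, Baker's theorem}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study the following question: for which exponents $a_1<\dots<a_r$ is the monadic second-order (MSO) theory of $\langle\N;<,P_{a_1},\dots,P_{a_r}\rangle$ decidable, where $P_a$ is the set of $a$-th powers? Elgot and Rabin gave an algorithm for $r=1$ in 1966. The case of the squares together with the cubes was posed as an open problem by Berth\'e, Karimov, Nieuwveld, Ouaknine, Vahanwala and Worrell.

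We prove that the MSO theory of the squares and the cubes is undecidable, and we settle the question for all exponents: the theory is decidable if and only if each exponent divides the next. The proof shows that a finite automaton can measure where the tangents to the curve $y=x^{b/a}$ lie in a two-parameter family of lattice directions, and that these measurements simulate a queue.

As a corollary, the single predicate $\{\fl{n^{3/2}}:n\in\N\}$ has an undecidable MSO theory. The first-order theory of any two power predicates, on the other hand, is decidable by Baker's theorem.
\end{abstract}

\section{Introduction}

B\"uchi's theorem that the monadic second-order (MSO) theory of $\langle\N;<\rangle$ is decidable \cite{Bu62} is one of the foundations of automated verification. It raises the question of how much arithmetic can be added to this structure. Functions are soon too strong: the doubling map already gives an undecidable theory \cite{Ro58,ER66}. Unary predicates behave much better. Elgot and Rabin \cite{ER66} proved decidability for the factorials, for the powers of a fixed base, and for each of the sets
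\[
P_a=\{n^a:n\in\N\}.
\]
Later work covered all effectively almost periodic predicates \cite{Se84} and all morphic ones \cite{CT02}. Computable predicates with an undecidable theory exist \cite{BL69,Se84}, but the examples that we know of are built for this purpose from Turing machines.

Less is known when several predicates are present, because the logic can then see how they interleave. Berth\'e et al.\ \cite{BKN24} proved decidability for the powers of $2$ together with the powers of $3$, and for any number of bases under Schanuel's conjecture. Nieuwveld and Ouaknine \cite{NO25} treated the value sets of a further class of linear recurrence sequences. Undecidability is known for certain recurrence sequences when addition is available \cite{KNO26}. For polynomial sequences, the following question is stated as an open problem in \cite[Section~4.1]{BKN25}:
{\sl Is the MSO theory of $\langle\N;<,P_2,P_3\rangle$, the order with the squares and the cubes, decidable?}
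The authors point out its connection with the Mordell equation, and leave open whether Baker's bounds for that equation suffice for a decision procedure.

In this paper we show that the answer is negative. More precisely, for $2\le a_1<\dots<a_r$ the MSO theory of $\langle\N;<,P_{a_1},\dots,P_{a_r}\rangle$ is decidable if and only if $a_1\mid a_2\mid\dots\mid a_r$ (Theorem~\ref{thm:dichotomy}). The same proof gives undecidability for the single predicate $\{\fl{n^{3/2}}:n\in\N\}$ (Corollary~\ref{cor:single}). Baker's bounds do suffice for the first-order theory (Proposition~\ref{prop:fo}). All these results are unconditional.

Our argument has a parallel in the study of bounded matrix products by Bell, Potapov and Semukhin \cite{BPS19}. They remove the factors that cannot affect the answer and are left with a scalar function of the remaining exponents. With one exponent its zero set is semilinear. With two it need not be, and they analyse the resulting equations one prime at a time. A similar passage from one exponent to two can be seen in our lower bound. The interleaving of squares and cubes records how the curve $y=x^{3/2}$ runs through the lattice $\Z^2$. Let us change the basis of the lattice by powers of
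\[
T_1=\begin{pmatrix}1&0\\-1&1\end{pmatrix}\quad\text{and}\quad
T_2=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]
After applying $T_1^j$, the lowest point of the curve has ordinate $-4j^3/27$, which is periodic in $j$ modulo every integer. After applying $T_2^kT_1^j$, the rightmost point has abscissa
\[
\frac{4j^3k+12j^2}{27}+\frac{4j}{9k}+\frac{4}{27k^2}.
\]
We show that an automaton can read this number modulo a fixed integer, with bounded error, when $k$ is small compared with $j$. The first term is periodic and the last is bounded, so in effect it reads the sequence $k\mapsto 4j/(9k)$. The value at $2k$ is half the value at $k$, so a message left at time $k$ reappears at time $2k$. This is a queue, and by choosing $j$ one prime at a time we can put any messages into it.

Other ingredients also have a history. Tangents of rational slope and the Legendre transform are standard tools for counting lattice points \cite{Hu96}. Our use of $k\mapsto2k$ is suggested by the undecidability of doubling, although we never define this map in the logic. The decidable half of Theorem~\ref{thm:dichotomy} is a routine use of the contraction method of \cite{ER66}.

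\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$, and $\|x\|$ for the distance from $x$ to the nearest integer. For MSO logic and its relation to automata we refer to \cite{Th97}. Over $\langle\N;<\rangle$ this logic can express, for each fixed modulus, the residue of a position and the residue of the size of a finite set. It can also say that a given finite automaton accepts the word formed by definable labels on a finite set of positions, read in either direction.

We will need four classical results from number theory. The undecidability proof for squares and cubes uses only the first.

\begin{theorem}[Primes in progressions \cite{Da00}]\label{thm:pnt}
Let $\gcd(r,N)=1$, and let $u(Z)$ be the least prime $u\ge Z$ with $u\equiv r\pmod N$. Then $u(Z)/Z\to1$ as $Z\to\infty$.
\end{theorem}

\begin{theorem}[Weyl, Fej\'er, van der Corput {\cite[Chapter~1]{KN74}}]\label{thm:weyl}
Let $\rho>0$ and $\theta_1,\dots,\theta_n\in\R$. The sequence $(z^\rho\theta_1,\dots,z^\rho\theta_n)$, $z=1,2,\dots$, is uniformly distributed modulo $1$ in each of the following cases:
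\begin{enumerate}[(1)]
\item $\rho$ is an integer and $1,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$;
\item $\rho$ is not an integer and $\theta_1,\dots,\theta_n$ are linearly independent over $\Q$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Besicovitch \cite{Be40}]\label{thm:besi}
Let $\nu\ge1$ be an integer, and let $\theta_0,\dots,\theta_n$ be positive reals whose $\nu$-th powers are rational. If $\theta_i/\theta_j\notin\Q$ for all $i\ne j$, then they are linearly independent over $\Q$.
\end{theorem}

\begin{theorem}[Baker \cite{Ba69}]\label{thm:baker}
Given integers $2\le a<b$ and $h\ne0$, one can compute a bound on all integer solutions of $x^a-y^b=h$.
\end{theorem}

Let $\Gamma$ be a finite alphabet. A \emph{history} is a finite word over the operations ${!}s$ (write $s$) and ${?}s$ (read $s$), where $s\in\Gamma$. It is \emph{legal} if, whenever it has an $i$-th read, it has an $i$-th write that comes earlier and carries the same letter. Thus the legal histories are those that an initially empty queue can perform. A finite automaton with a queue simulates a Turing machine, by keeping the configuration in the queue and rewriting it once per rotation. This gives the following well-known fact, which goes back to the tag systems of Post and Minsky \cite{Mi61}.

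\begin{theorem}\label{thm:queue}
It is undecidable whether a given finite automaton accepts some nonempty legal history.
\end{theorem}

Every legal history can be scheduled so that all messages wait equally long. This is a form of the equivalence of proper and unit interval graphs \cite{Rob69}.

\begin{proposition}\label{prop:delay}
Let $h$ be a nonempty legal history with $L$ writes. There are reals $t_1<\dots<t_L$ such that the $2L$ numbers $t_i$, $t_i+1$ are distinct and the following holds. If the $i$-th letter is written at time $t_i$ and read at time $t_i+1$, then the first $|h|$ operations form $h$.
\end{proposition}

\begin{proof}
Schedule the operations in order, keeping the current time strictly below the deadline $t_i+1$ of every unread message. For a write, choose any later time that is still below all these deadlines. For a read, advance to the earliest deadline, which is that of the oldest unread message.
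\end{proof}

\section{Perfect powers and lattice points near a curve}\label{sec:curve}

Fix integers $2\le a<b$ with $a\nmid b$. Write $c=b/a=p/q$ in lowest terms, so that $q\ge2$, and put
\[
\nu=\fl{c},\qquad \sigma=1/\nu,\qquad \rho_d=q-d\sigma(p-q)\quad(d\ge1).
\]
Since $c-1<\nu$, we have $\rho_1>0$. Let $D$ be the largest $d$ with $\rho_d>0$. If $\nu\ge2$, then $c-1>\nu-1\ge\nu/2$, and so $D=1$. For squares and cubes, $\nu=\sigma=\rho_1=D=1$.

We work inside $\langle\N;<,P_a,P_b\rangle$, restrict attention to $P_b$, and identify its element $n^b$ with $n$. The word \emph{definable} will mean MSO-definable under this identification. The number of positive $a$-th powers up to $n^b$ is $\fl{n^c}$, and $n^b\in P_a$ if and only if $n\in P_q$. Hence the following are definable:
\begin{itemize}
\item the residue of $\fl{n^c}$ modulo any fixed integer;
\item the set $P_q$, and the residue of $m$ modulo any fixed integer at the position $m^q$.
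\end{itemize}

We examine the curve $y=x^c$ just after a point $x=m^q$. Removing the initial part of its Taylor expansion leaves
\begin{equation}\label{eq:F}
F_m(x)=(m^q+x)^c-\sum_{i=0}^{\nu}\binom ci m^{p-qi}x^i=m^pf(x/m^q),
\quad f(y)=(1+y)^c-\sum_{i=0}^{\nu}\binom ci y^i .
\end{equation}
The derivative $f^{(\nu+1)}$ is positive on $[0,\infty)$, and the lower derivatives vanish at $0$. Hence $f$, $f'$ and $f''$ are positive on $(0,\infty)$. Also $f'(y)\to\infty$ as $y\to\infty$. It follows that the inverse function $X_m$ of $F_m$ is increasing and strictly concave on $[0,\infty)$, and that $X_m'$ decreases from $\infty$ to $0$. For $k\ge1$ define
\[
G_m(k)=\max_{x\ge0}\,\bigl(x-kF_m(x)\bigr)=\max_{y\ge0}\,\bigl(X_m(y)-ky\bigr).
\]

\begin{lemma}\label{lem:expand}
There are positive constants $C_0,\dots,C_D$, depending only on $c$, with $C_1^\nu,\dots,C_D^\nu\in\Q$, such that for all $m\ge2$:
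\begin{enumerate}[(1)]
\item $\bigl|G_m(k)-\sum_{d=1}^D C_d\,m^{\rho_d}k^{-d\sigma}\bigr|\le C_0$ for all $k\ge1$;
\item if $X_m'(y)=\kappa\ge1/2$, then $|X_m''(y)|\le C_0\,\kappa^{2+\sigma}m^{-\rho_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the inverse function of $f'$, and let $\gamma=(\nu+1)\binom{c}{\nu+1}$, a positive rational number. As $y\to0$ we have $f'(y)=\gamma y^\nu(1+O(y))$ and $f''(y)=O(y^{\nu-1})$. Therefore, for $0<\beta\le1$,
\begin{equation}\label{eq:Y}
Y(\beta)=(\beta/\gamma)^\sigma+O(\beta^{2\sigma}),\qquad f''(Y(\beta))=O(\beta^{1-\sigma}).
\end{equation}

(1) The Legendre transform $\max_{y\ge0}(\beta y-f(y))$ equals $\int_0^\beta Y$. Substituting $x=m^qy$ gives
\[
G_m(k)=\frac{m^q}{\beta}\int_0^\beta Y,\qquad\text{where }\beta=\frac{m^{q-p}}{k}\le1 .
\]
Since $m^q\beta^{d\sigma}=m^{\rho_d}k^{-d\sigma}$ and $\rho_{D+1}\le0$, it is enough to show that
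\[
\frac1\beta\int_0^\beta Y=\sum_{d=1}^DC_d\,\beta^{d\sigma}+O(\beta^{(D+1)\sigma}).
\]
If $\nu\ge2$, then $D=1$, and this follows from (\ref{eq:Y}) with $C_1=\gamma^{-\sigma}/(1+\sigma)$. If $\nu=1$, then $Y(\beta)=(1+\beta/c)^{q/(p-q)}-1$, and Taylor's theorem gives the expansion with
\[
C_d=\binom{q/(p-q)}{d}\frac{1}{(d+1)c^d}\in\Q .
\]
These numbers are positive because $d\le D<q/(p-q)$.

(2) Let $x=X_m(y)$. Then $F_m'(x)=1/\kappa$, so $x/m^q=Y(\beta)$ for $\beta=m^{q-p}/\kappa\le1$. By (\ref{eq:Y}),
\[
|X_m''(y)|=\kappa^3F_m''(x)=O(\kappa^3m^{p-2q}\beta^{1-\sigma})=O(\kappa^{2+\sigma}m^{-\rho_1}).\qedhere
\]
\end{proof}

Next we explain how $G_m(k)$ can be read. Let $M\ge2$ be an integer, to be chosen in Section~\ref{sec:main}. Fix an integer $M_0\ge1$ with $M_0\binom ci\in M\Z$ for $0\le i\le\nu$, and call $m\ge1$ \emph{admissible} if $M_0\mid m$. Since $p-qi\ge1$ for $i\le\nu$, Equation~(\ref{eq:F}) shows that for admissible $m$ and $x\in\N$,
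\begin{equation}\label{eq:cong}
m^q\equiv0\quad\text{and}\quad\fl{(m^q+x)^c}\equiv\fl{F_m(x)}\pmod M .
\end{equation}

\begin{definition}\label{def:pi}
A \emph{change point} is an integer $n\ge1$ with $\fl{n^c}\not\equiv\fl{(n-1)^c}\pmod M$. Its \emph{gap} is its distance from the previous change point, if there is one. For admissible $m$ define the following positions, for as long as they exist:
\begin{itemize}
\item $\pi_m(1)$ is the least $n>m^q$ such that $n$ and $n+1$ are both change points;
\item $\pi_m(k+1)$ is the largest change point $n\le\pi_m(k)$ whose gap is congruent to $k+2$ modulo~$3$.
\end{itemize}
For $k\ge2$ put
\[
\phi_m(k)=\frac{\pi_m(k)-k\fl{\pi_m(k)^c}}{M}\in\R/\Z,\qquad
\Phi_m(k)=\frac1M\sum_{d=1}^DC_d\,m^{\rho_d}k^{-d\sigma}.
\]
The second formula defines $\Phi_m(k)$ for all real $k>0$.
\end{definition}

The residues of the gaps show that $\pi_m(2)>\pi_m(3)>\cdots$. We think of $\phi_m$ as a definable measurement of $\Phi_m$. The next lemma shows that it is accurate up to
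\[
K_m=m^{\rho_1/(5/2+\sigma)}.
\]

\begin{lemma}\label{lem:read}
For all sufficiently large admissible $m$ and all integers $2\le k\le K_m$, the position $\pi_m(k)$ exists and $\|\phi_m(k)-\Phi_m(k)\|\le(C_0+1)/M$.
\end{lemma}

\begin{proof}
Write $F=F_m$ and $X=X_m$. By Lemma~\ref{lem:expand}(2), we have $|X''|=O(K_m^{-1/2})$ on the interval where $1/2\le X'\le2K_m$. Thus for large $m$:
\begin{quote}
$(*)$\quad if $1\le X'(y)\le K_m+2$, then $y>50$ and $|X''|\le1/100$ on $[y-50,y+50]$.
\end{quote}
For $i\in\N$ let $x_i=\lceil X(i)\rceil$, the least $x\in\N$ with $F(x)\ge i$. Put $\ell_i=x_{i+1}-x_i$ and $\delta_i=X(i+1)-X(i)$. The numbers $\delta_i$ decrease to $0$, and $X'(i+1)<\delta_i<X'(i)$. Any sum of consecutive $\ell_i$ differs from the corresponding sum of $\delta_i$ by less than $1$. By $(*)$ we have $\ell_0\ge\delta_0>X'(1)>K_m+2$.

\textbf{Step 1: the position $\pi_m(1)$.} Let $i=i(1)$ be the least index with $\ell_i\le1$. Then $\delta_{i-1}>1$ and $\delta_i<2$, so $X'$ takes a value in $[1,2]$ on $[i-1,i+1]$, and $(*)$ applies there. From $\ell_{i-2}+\ell_{i-1}\ge4$ we get $X'(i-2)>\delta_{i-2}>3/2$, and hence $X'(i+2)>1$. Thus $\ell_i=1$ and $\ell_{i+1}\ge1$.

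It follows that, on the integers from $0$ to $x_{i+1}$, the function $\fl F$ increases by exactly $1$ at each of $x_1<\dots<x_{i+1}$ and is otherwise constant. By (\ref{eq:cong}), the change points in $(m^q,m^q+x_{i+1}]$ are exactly $m^q+x_1,\dots,m^q+x_{i+1}$. In particular $\pi_m(1)=m^q+x_{i(1)}$.

\textbf{Step 2: the other positions.} For $2\le k\le K_m$ let $i=i(k)$ be the least index such that $\ell_j\le k$ for all $j\ge i$. Since $\delta_{i(1)}<2$, we have $i(1)\ge i(2)\ge i(3)\ge\cdots$.

From $\ell_{i-1}\ge k+1$ we get $\delta_{i-1}>k$, and from $\ell_i+\ell_{i+1}\le2k$ we get $\delta_{i+1}<k+1/2$. So $X'$ takes a value in $[k,k+1/2]$ on $[i-1,i+2]$. By $(*)$ we have $i\ge2$ and $\delta_{i-1}<k+1$. Therefore
\begin{equation}\label{eq:gap}
\ell_{i(k)-1}=k+1 .
\end{equation}
Now let $k\ge1$ and $k+1\le K_m$. If $i(k+1)\le j<i(k)$, then $\ell_j\le k+1$ and $\delta_j\ge\delta_{i(k)-1}>k$, so $\ell_j\in\{k,k+1\}$. Neither value is congruent to $k+2$ modulo $3$, whereas $\ell_{i(k+1)-1}=k+2$ by (\ref{eq:gap}). By induction, $\pi_m(k)=m^q+x_{i(k)}$ for all $k\le K_m$.

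\textbf{Step 3: the measured value.} Let $2\le k\le K_m$ and $i=i(k)$. By Step~1 we have $\fl{F(x_i)}=i$, so (\ref{eq:cong}) gives $\phi_m(k)=(x_i-ki)/M$ in $\R/\Z$. Clearly
\[
x_i-ki<X(i)-ki+1\le G_m(k)+1 .
\]
The maximum defining $G_m(k)$ is attained at the point $y$ with $X'(y)=k$. Since $X'(i-1)>k$, the integer $j=\lceil y\rceil$ satisfies $j\ge i$. Using the definition of $i(k)$, and then Taylor's theorem at $y$ together with $(*)$, we obtain
\[
x_i-ki\ \ge\ x_j-kj\ \ge\ X(j)-kj\ \ge\ G_m(k)-1/200 .
\]
Hence $|x_i-ki-G_m(k)|\le1$, and Lemma~\ref{lem:expand}(1) completes the proof.
\end{proof}

\section{The monadic theory of power predicates}\label{sec:main}

We now turn to the decision problem itself.

\begin{prob}\label{prob:main}
Fix integers $2\le a_1<\dots<a_r$. Given an MSO sentence, determine whether it holds in $\langle\N;<,P_{a_1},\dots,P_{a_r}\rangle$.
\end{prob}

The main case is that of two exponents with $a\nmid b$, for which we keep the notation of Section~\ref{sec:curve}. Put $B=2^\nu$ and $S=B^D$, and define integers $e_0,\dots,e_D$ by
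\[
\prod_{d=1}^D(1-2^dz)=\sum_{t=0}^De_tz^t .
\]
Then $e_0=1$ and $E=\sum_t|e_t|\ge3$. Multiplying $k$ by $B$ multiplies $k^{-d\sigma}$ by $2^{-d}$, which is a root of this polynomial. So along geometric progressions $\Phi_m$ satisfies a linear recurrence that does not depend on $m$:
\begin{equation}\label{eq:rec}
\sum_{t=0}^De_t\,\Phi_m(B^tk)=0 .
\end{equation}

A single message will be carried by the function $\psi(v)=\sum_{d=1}^D\xi_dv^{-d\sigma}$, where the reals $\xi_d$ are determined by the Vandermonde system
\[
\psi(1)=1/2,\qquad\psi(B^t)=0\quad(0<t<D).
\]
This function also satisfies (\ref{eq:rec}), so $e_D\psi(S)=-1/2$. Put $\eps=1/(100E)$. Choose an integer $R>S$ such that $|\psi(v)|\le\eps$ for all $v\ge R$, and choose an integer $M\ge(C_0+1)/\eps$. The error in Lemma~\ref{lem:read} is then at most $\eps$. All these constants depend only on $c$.

\begin{remark*}
For squares and cubes we have $\Phi_m(k)=2m/(3Mk)$, $B=S=2$ and $\psi(v)=1/(2v)$. Equation~(\ref{eq:rec}) says that $\Phi_m(k)=2\Phi_m(2k)$.
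\end{remark*}

A \emph{write slot} is an integer $u>1$ with $u\equiv1\pmod R$, and a \emph{read slot} is an integer $Su$, where $u$ is a write slot. No integer is both, since $1<S<R$. Given an alphabet $\Gamma$, choose a prime $R'>\max(R,|\Gamma|)$ and a map $\Z/R'\Z\to\Gamma$ that sends the nonzero residues onto $\Gamma$. The \emph{letter} of the slots $u$ and $Su$ is the image of $u$ under this map. Their \emph{weights} are
\[
w_m(u)=\|\phi_m(u)\|\quad\text{and}\quad w_m(Su)=\|e_D\,\phi_m(Su)\| .
\]

\begin{definition}\label{def:window}
Let $m$ be admissible, let $K\ge2$, and suppose that $\pi_m(K)$ exists. The pair $(m,K)$ is a \emph{window} if the following hold for all integers $2\le k\le K$:
\begin{description}
\item[(W1)] if $k\equiv0\pmod R$, or $k\equiv B^t\pmod R$ with $0<t<D$, then $\|\phi_m(k)\|\le3\eps$;
\item[(W2)] if $k$ is a slot, then $w_m(k)\le1/6$ or $w_m(k)\ge1/3$.
\end{description}
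A slot of weight at least $1/3$ is \emph{active}. The \emph{history of the window} lists the active slots $k\le K$ in increasing order, each as a write or a read of its letter.
\end{definition}

The first lemma shows that windows behave like queues. Definition~\ref{def:window} does not mention the bound $K_m$, so we must also prove that this bound is respected.

\begin{lemma}\label{lem:sound}
If $m$ is sufficiently large, then the history of every window $(m,K)$ is legal.
\end{lemma}

\begin{proof}
First, we show that $K\le K_m$. For $n\ge1$ consider the third difference
\[
\Theta(n)=\Phi_m(Rn)-3\Phi_m(R(n+1))+3\Phi_m(R(n+2))-\Phi_m(R(n+3)).
\]
It equals $-R^3\Phi_m'''(R\zeta)$ for some $\zeta\in[n,n+3]$. The function $-\Phi_m'''(k)$ is a linear combination of the terms $m^{\rho_d}k^{-3-d\sigma}$ with fixed positive coefficients. Hence
\[
0<\Theta(n)=O(m^{\rho_1}n^{-3-\sigma})\qquad\text{and}\qquad
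\frac{\Theta(n+1)}{\Theta(n)}\ge\Bigl(\frac{n}{n+4}\Bigr)^{3+D}.
\]
Fix $n_0$, independent of $m$, such that the last expression is at least $1/2$ for $n\ge n_0$. For large $m$ we have $\Theta(n_0)>1/2$. The least $n>n_0$ with $\Theta(n)\le1/2$ then satisfies $1/4<\Theta(n)\le1/2$. In particular $n=O(m^{\rho_1/(3+\sigma)})$, so $R(n+3)\le K_m$ for large $m$. If $K>K_m$, then (W1) and Lemma~\ref{lem:read} give $\|\Phi_m(R(n+i))\|\le4\eps$ for $0\le i\le3$. Thus $\|\Theta(n)\|\le32\eps<1/4$, a contradiction.

So Lemma~\ref{lem:read} applies throughout the window. Let $u$ be a write slot with $Su\le K$. By (\ref{eq:rec}) we have $\|\sum_te_t\phi_m(B^tu)\|\le E\eps$. The terms with $0<t<D$ are covered by (W1), and so
\[
\|\phi_m(u)+e_D\phi_m(Su)\|\le4E\eps<1/6 .
\]
Hence $|w_m(u)-w_m(Su)|<1/6$. By (W2), the slot $u$ is active if and only if $Su$ is active. If $u_1<u_2<\cdots$ are the active write slots in the window, then the active read slots are therefore exactly those of $Su_1<Su_2<\cdots$ that do not exceed $K$. Thus the $i$-th read follows the $i$-th write and has the same letter.
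\end{proof}

To realise a given history, we place one copy of $\psi$ on the multiples of each of several primes.

\begin{lemma}\label{lem:approx}
For every integer $A\ge1$ there is $u_0>A$ with the following property. Let $u_0<u_1<\dots<u_L$, where $u_1,\dots,u_L$ are primes, and let $K\le Au_1$. For integers $1\le k\le K$ put
\[
\tau(k)=\begin{cases}\psi(k/u_i)&\text{if $u_i\mid k$ for some $1\le i\le L$,}\\0&\text{otherwise.}\end{cases}
\]
Then infinitely many admissible $m$ satisfy $\|\Phi_m(k)-\tau(k)\|\le\eps$ for all these $k$.
\end{lemma}

\begin{proof}
If $k=vu_i\le K$, then $v\le A<u_0$. So $k$ is divisible by only one of the primes, and only once. In particular, $\tau$ is well defined. We consider two cases.

\textbf{Case 1: $\nu=1$.} Here the $\rho_d$ are positive integers and $C_1,\dots,C_D$ are rational. Choose a positive multiple $W$ of $M_0$ such that $n_{d,v}=WC_d/(Mv^d)$ is an integer for all $1\le d\le D$ and $1\le v\le A$. Put $\zeta_d=M\xi_d/(WC_d)$. For $m=Wz$ and $v\le A$ we have
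\begin{equation}\label{eq:split}
\Phi_m(vu)=\sum_{d=1}^Dn_{d,v}\frac{W^{\rho_d-1}z^{\rho_d}}{u^d}
\qquad\text{and}\qquad
\psi(v)=\sum_{d=1}^Dn_{d,v}\,\zeta_d .
\end{equation}
Let $\eta=\eps/\sum_dn_{d,1}$. We claim that for every sufficiently large prime $u$ there is an integer $z$ such that
\begin{equation}\label{eq:local}
\bigl\|W^{\rho_d-1}z^{\rho_d}/u^d-\zeta_d\bigr\|\le\eta\qquad(1\le d\le D).
\end{equation}
Fix $\zeta\in(0,1)$ with $\|\zeta-\zeta_1\|\le\eta/2$, and start with $z=\fl{(\zeta u/W^{\rho_1-1})^{1/\rho_1}}$. As $u\to\infty$ we have $W^{\rho_1-1}z^{\rho_1}/u\to\zeta$. So for large $u$ the condition for $d=1$ holds, and $0<z<u$.

Now treat $d=2,\dots,D$ in turn. Replacing $z$ by $z+ju^{d-1}$ preserves the earlier conditions and the residue of $z$ modulo $u$. Modulo $1$, it adds $j\rho_d(Wz)^{\rho_d-1}/u$ to the $d$-th fraction. For large $u$ we have $u\nmid\rho_dWz$, so any multiple of $1/u$ can be added. This proves the claim, since we may assume that $1/u\le\eta$.

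Choose $u_0>A$ so that the claim holds for all primes $u>u_0$. Condition (\ref{eq:local}) depends only on $z$ modulo $u^D$. Let $N$ be the product of all $k\le K$ that are divisible by none of $u_1,\dots,u_L$. By the Chinese remainder theorem, infinitely many positive multiples $z$ of $N^D$ satisfy (\ref{eq:local}) for each of $u_1,\dots,u_L$. Take $m=Wz$. If $k=vu_i\le K$, then the required inequality follows from (\ref{eq:split}), as $0<n_{d,v}\le n_{d,1}$. For every other $k\le K$, the number $\Phi_m(k)=\sum_dn_{d,1}W^{\rho_d-1}z^{\rho_d}/k^d$ is an integer.

\textbf{Case 2: $\nu\ge2$.} Here $D=1$ and $\Phi_m(k)=m^{\rho_1}\omega_k$, where $\omega_k=C_1k^{-\sigma}/M$. The numbers $\omega_k^\nu=\omega_1^\nu/k$ are rational. Choose $u_0>A$ larger than the numerator and denominator of $\omega_1^\nu$. For $k\le K$, the $u_i$-adic valuation of $\omega_k^\nu$ is $-1$ if $u_i\mid k$ and $0$ otherwise. The valuation of the $\nu$-th power of a rational number is a multiple of $\nu\ge2$. Hence, if $\omega_k/\omega_{k'}\in\Q$, then $k$ and $k'$ are divisible by the same $u_i$ or by none. Likewise, if $\omega_k\in\Q$, then no $u_i$ divides $k$.

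The ratio $\tau(k)/\omega_k$ equals $\xi_1u_i^\sigma/\omega_1$ if $u_i\mid k$, and $0$ if no $u_i$ divides $k$. It therefore depends only on the coset $\omega_k\Q_{>0}$, and it vanishes on the coset $\Q_{>0}$. Choose $\theta_0\in\Q_{>0}$ and representatives $\theta_1,\dots,\theta_n$ of the other cosets that occur, scaled so that every $\omega_k$ with $k\le K$ is an integer multiple of its representative. Then there are reals $\zeta_0=0,\zeta_1,\dots,\zeta_n$, integers $n_k$ and indices $j(k)$ with
\[
\omega_k=n_k\theta_{j(k)}\quad\text{and}\quad\tau(k)=n_k\zeta_{j(k)}\qquad(k\le K).
\]
It suffices to make all the numbers $\|m^{\rho_1}\theta_j-\zeta_j\|$ small. By Theorem~\ref{thm:besi}, the $\theta_j$ are linearly independent over $\Q$. Take $m=Wz$, where $W$ is a positive multiple of $M_0$ with $W\theta_0\in\Z$. If $\rho_1$ is an integer, then $m^{\rho_1}\theta_0\in\Z$, and Theorem~\ref{thm:weyl}(1) applies to $W^{\rho_1}\theta_1,\dots,W^{\rho_1}\theta_n$. Otherwise, Theorem~\ref{thm:weyl}(2) applies to $W^{\rho_1}\theta_0,\dots,W^{\rho_1}\theta_n$. Either way we obtain infinitely many suitable $z$.
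\end{proof}

\begin{lemma}\label{lem:complete}
Every nonempty legal history $h$ is the history of a window $(m,K)$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Take $t_1<\dots<t_L$ from Proposition~\ref{prop:delay}. Fix an integer $A>S^{1+t_L-t_1}$, and let $u_0$ be given by Lemma~\ref{lem:approx}. Assign to the $i$-th write a residue class modulo $RR'$ that is $1$ modulo $R$, is nonzero modulo $R'$, and has the letter of this write. Let $u_i$ be the least prime in this class with $u_i\ge ZS^{t_i}$. By Theorem~\ref{thm:pnt}, for large $Z$ we have $u_1>u_0$ and $Su_L\le Au_1$, and the numbers $u_i$, $Su_i$ are ordered in the same way as the numbers $t_i$, $t_i+1$. Fix such a $Z$, and let $K$ be the $|h|$-th smallest of these $2L$ integers.

Since $K_m\to\infty$, Lemmas~\ref{lem:read} and~\ref{lem:approx} give infinitely many admissible $m$ for which $\pi_m(K)$ exists and
\[
\|\phi_m(k)-\tau(k)\|\le2\eps\qquad(2\le k\le K).
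\]
The slots $u_i\le K$ and $Su_i\le K$ have weight at least $1/2-2E\eps>1/3$, because $\psi(1)=1/2$ and $e_D\psi(S)=-1/2$.

Consider any other $k\le K$ to which (W1) or (W2) applies. It is congruent modulo $R$ to one of $0,1,B,\dots,B^D$. We claim that $|\tau(k)|\le\eps$. This is clear unless $k=vu_i$, in which case $v\equiv k\pmod R$ and $v\notin\{1,S\}$. Then either $v\ge R$, or $v=B^t$ with $0<t<D$, and the claim follows from the choice of $R$ and $\psi$. Thus $\|\phi_m(k)\|\le3\eps$, and if $k$ is a slot, its weight is at most $3E\eps<1/6$. So $(m,K)$ is a window, and its history is $h$.
\end{proof}

\begin{theorem}\label{thm:main}
If $2\le a<b$ and $a\nmid b$, then the MSO theory of $\langle\N;<,P_a,P_b\rangle$ is undecidable.
\end{theorem}

\begin{proof}
Given a finite automaton $\mathcal A$ over the operations on $\Gamma$, consider the following statement:
\begin{quote}
for infinitely many admissible $m$, there is a window $(m,K)$ whose history is nonempty and is accepted by $\mathcal A$.
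\end{quote}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it holds if and only if $\mathcal A$ accepts a nonempty legal history. In view of Theorem~\ref{thm:queue}, it remains to express it by an MSO sentence computable from $\mathcal A$. The constants that depend only on $c$ are built into the reduction.

The positions $m^q$ with $m$ admissible, the change points, and the residues of their gaps are all definable. Hence $\pi_m(1)$ and $\pi_m(2)$ are definable from $m^q$. Number the elements of a finite nonempty set $V$ from right to left by $2,3,\dots$. The residue of this number modulo any fixed integer is definable. Now $V$ has the form $\{\pi_m(2),\dots,\pi_m(K)\}$ if and only if its maximum is $\pi_m(2)$ and any two neighbouring elements, numbered $k$ and $k+1$, are related by the rule in Definition~\ref{def:pi}. This rule depends on $k$ only modulo $3$, so the condition is definable.

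The value $\phi_m(k)$ lies in the finite set $\frac1M\Z/\Z$ and is determined by the residues of $k$, $\pi_m(k)$ and $\fl{\pi_m(k)^c}$ modulo $M$. For $k>S$, the type and the letter of a slot are determined by $k$ modulo $SRR'$, and there are no slots $k\le S$. So (W1), (W2) and the operation at each element of $V$ are definable. Finally, we state that $V$ contains an active slot and that $\mathcal A$ accepts the operations on $V$, read from right to left.
\end{proof}

\begin{corollary}
The MSO theory of $\langle\N;<,P_2,P_3\rangle$ is undecidable.
\end{corollary}

We can now solve Problem~\ref{prob:main} for any number of predicates.

\begin{theorem}\label{thm:dichotomy}
Let $2\le a_1<\dots<a_r$. The MSO theory of $\langle\N;<,P_{a_1},\dots,P_{a_r}\rangle$ is decidable if and only if $a_i\mid a_{i+1}$ for all $i<r$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:main}. Suppose that it holds, and put $a_0=1$. The predicates are nested, so the structure is described by the infinite word $\alpha$ whose $n$-th letter is the largest $i$ with $n\in P_{a_i}$. By \cite{Bu62}, it suffices to decide whether a given B\"uchi automaton accepts $\alpha$. Let $\mu$ be the morphism onto its finite transition monoid, where we also record visits to accepting states. Acceptance of an infinite product of nonempty words depends only on their images under $\mu$. Compute $g\ge1$ such that $y^{2g}=y^g$ for all elements $y$ of the monoid.

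Let $\alpha_i(n)$ be the factor of $\alpha$ strictly between the positions $n^{a_i}$ and $(n+1)^{a_i}$. We show by induction on $i$ that $\mu(\alpha_i(n))$ is ultimately periodic in $n$, with a computable period and threshold. The word $\alpha_0(n)$ is empty. For the inductive step, put $d=a_{i+1}/a_i\ge2$ and $N(n)=(n+1)^d-n^d-1$. Then
\[
\alpha_{i+1}(n)=\alpha_i(n^d)\prod_{j=1}^{N(n)}\bigl(i\cdot\alpha_i(n^d+j)\bigr).
\]
Let $T$ be a period at level $i$. Beyond the threshold, the image of this word has the form $x\,y^{\fl{N(n)/T}}y'$, where $x$, $y$ and $y'$ depend only on $n$ modulo $T$. Once $N(n)\ge Tg$, it depends only on $n$ modulo $Tg$. This completes the induction.

Since $\alpha=\prod_{n\ge0}(r\cdot\alpha_r(n))$, we can compute an ultimately periodic word that is accepted if and only if $\alpha$ is. Acceptance of such a word is decidable.
\end{proof}

\section{One predicate and first-order logic}

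For $c=3/2$, the proof of Theorem~\ref{thm:main} needs nothing beyond the residues of $\fl{n^{3/2}}$.

\begin{corollary}\label{cor:single}
Let $Q=\{\fl{n^{3/2}}:n\in\N\}$. The MSO theory of $\langle\N;<,Q\rangle$ is undecidable.
\end{corollary}

\begin{proof}
The sequence $\fl{n^{3/2}}$ is strictly increasing, so we may identify its $n$-th term with $n$. Its residues are then definable. In the proof of Theorem~\ref{thm:main}, the positions $m^2$ served only to range over the admissible $m$ and to locate $\pi_m(1)$. We will define substitutes for them.

Let $\Delta_n=\fl{(n+1)^{3/2}}-\fl{n^{3/2}}$ and $\Delta_n^*=\max_{i\le n}\Delta_i$. The real differences $(n+1)^{3/2}-n^{3/2}$ increase, by less than $1$ at each step, and they differ from $\Delta_n$ by less than $1$. Hence $\Delta_{n+1}-\Delta_n^*\in\{-1,0,1,2\}$. The integer $J=3M_0/2$ is at least $4$. So a finite automaton that reads $\Delta_n$ modulo $J$ can keep track of $\Delta_n^*$ modulo $J$ and of each of its increments. Consequently, the set of indices at which $\Delta_n$ first exceeds one of $J,2J,3J,\dots$ is definable.

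These multiples of $J$ are the numbers $3m/2$ with $m$ admissible. For $n<m^2$ the real difference is below $3m/2$, so $\Delta_n\le3m/2$. For $x\in\N$, Equation~(\ref{eq:F}) gives
\[
\Delta_{m^2+x}=3m/2+\fl{F_m(x+1)}-\fl{F_m(x)} .
\]
Thus $\Delta_n$ first exceeds $3m/2$ at $n_m=m^2+\lceil X_m(1)\rceil-1\ge m^2$. There is no change point in $(m^2,n_m]$. So $n_m$ can replace $m^2$ in the definition of $\pi_m(1)$, and the rest of the proof is unchanged.
\end{proof}

Our reduction depends on counting modulo fixed integers. Without this ability, Baker's theorem leads to a decision procedure by a standard argument.

\begin{proposition}\label{prop:fo}
For all $2\le a<b$, the first-order theory of $\langle\N;<,P_a,P_b\rangle$ is decidable.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:dichotomy}, we may assume that $a\nmid b$. Describe the structure by a word with the letter $\mathtt a$ on $P_a\setminus P_b$, $\mathtt b$ on $P_b\setminus P_a$, $\mathtt d$ on $P_a\cap P_b$, and $\mathtt 0$ elsewhere. Consider a sentence of quantifier rank $s$, and let $T=2^s$. Equivalence of words up to rank $s$ is preserved by finite and infinite concatenation, and $w^i$ is equivalent to $w^T$ for every finite word $w$ and all $i\ge T$; see \cite{Th97}.

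We can compute an element of $P_a\cap P_b$ beyond which the following hold:
\begin{itemize}
\item consecutive elements of $P_a\cup P_b$ are more than $T$ apart, by Theorem~\ref{thm:baker};
\item at least $T$ elements of $P_a$ lie strictly between consecutive elements of $P_b$, as $c>1$;
\item at least $T$ elements of $P_b$ lie strictly between consecutive elements of $P_a\cap P_b$, as $q\ge2$.
\end{itemize}
Put $U=(\mathtt 0^T\mathtt a)^T\mathtt 0^T$ and $V=(U\mathtt b)^TU$. Up to rank $s$, our word is equivalent to $w(\mathtt dV)^\omega$ for a computable prefix $w$. The sentence can be evaluated on this ultimately periodic word.
\end{proof}

\begin{remark*}
The expansion in Section~\ref{sec:curve} is taken at common values of $x^a$ and $y^b$. Two arbitrary polynomials may have only finitely many common values, and Theorem~\ref{thm:dichotomy} does not cover their value sets. It remains open which tuples of polynomials give a decidable MSO theory.
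\end{remark*}

\begin{thebibliography}{99}

\bibitem{Ba69} A.~Baker. Bounds for the solutions of the hyperelliptic equation. \emph{Proc. Cambridge Philos. Soc.}, 65:439--444, 1969.

\bibitem{BPS19} P.~C. Bell, I.~Potapov and P.~Semukhin. On the mortality problem: from multiplicative matrix equations to linear recurrence sequences and beyond. arXiv:1902.10188, 2019.

\bibitem{BKN24} V.~Berth\'e, T.~Karimov, J.~Nieuwveld, J.~Ouaknine, M.~Vahanwala and J.~Worrell. On the decidability of monadic second-order logic with arithmetic predicates. In \emph{LICS}, 2024. Extended version: arXiv:2405.07953.

\bibitem{BKN25} V.~Berth\'e, T.~Karimov, J.~Nieuwveld, J.~Ouaknine, M.~Vahanwala and J.~Worrell. The monadic theory of toric words. \emph{Theoret. Comput. Sci.}, 2025. arXiv:2311.04895.

\bibitem{Be40} A.~S. Besicovitch. On the linear independence of fractional powers of integers. \emph{J. London Math. Soc.}, 15:3--6, 1940.

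\bibitem{Bu62} J.~R. B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford University Press, 1962.

\bibitem{BL69} J.~R. B\"uchi and L.~H. Landweber. Definability in the monadic second-order theory of successor. \emph{J. Symbolic Logic}, 34:166--170, 1969.

\bibitem{CT02} O.~Carton and W.~Thomas. The monadic theory of morphic infinite words and generalizations. \emph{Inform. and Comput.}, 176:51--65, 2002.

\bibitem{Da00} H.~Davenport. \emph{Multiplicative Number Theory}. Springer, third edition, 2000.

\bibitem{ER66} C.~C. Elgot and M.~O. Rabin. Decidability and undecidability of extensions of second (first) order theory of (generalized) successor. \emph{J. Symbolic Logic}, 31:169--181, 1966.

\bibitem{Hu96} M.~N. Huxley. \emph{Area, Lattice Points, and Exponential Sums}. Oxford University Press, 1996.

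\bibitem{KNO26} T.~Karimov, J.~Nieuwveld and J.~Ouaknine. Rich sequences and decidability of arithmetic theories. arXiv:2609.20415, 2026.

\bibitem{KN74} L.~Kuipers and H.~Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.

\bibitem{Mi61} M.~L. Minsky. Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines. \emph{Ann. of Math.}, 74:437--455, 1961.

\bibitem{NO25} J.~Nieuwveld and J.~Ouaknine. On expansions of monadic second-order logic with dynamical predicates. In \emph{MFCS}, LIPIcs 345, pages 80:1--80:17, 2025.

\bibitem{Rob69} F.~S. Roberts. Indifference graphs. In \emph{Proof Techniques in Graph Theory}, pages 139--146. Academic Press, 1969.

\bibitem{Ro58} R.~M. Robinson. Restricted set-theoretical definitions in arithmetic. \emph{Proc. Amer. Math. Soc.}, 9:238--242, 1958.

\bibitem{Se84} A.~L. Sem\"enov. Logical theories of one-place functions on the set of natural numbers. \emph{Math. USSR-Izv.}, 22:587--618, 1984.

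\bibitem{Th97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer, 1997.

\end{thebibliography}

\end{document}
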